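# Optimal bounds for the change of $K^3$ in the threefold minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective threefold of Picard number $\rho$. Cascini and Chen showed that each flip in a $K_X$-MMP changes $K^3$ by at most an unspecified function of $b_2(X)$. We show that all the flips together change $K^3$ by at most $(\rho-2)^3/(\rho-1)$. This value is attained for every $\rho=b_2\ge 3$. We also find the optimal bound for a divisorial contraction to a point.

## 1. Introduction

Kotschick [Ko] asked whether $c_1^3$ of a smooth projective threefold is bounded in terms of the underlying manifold; see [BCT] for a recent survey. The natural approach is to follow $K^3$ through the minimal model program (MMP). The best previous results on this are as follows.

- Cascini and Zhang [CZ], using the depth of Chen and Hacon [CH], bounded the number of steps and the baskets that occur in terms of the Picard number.
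- Cascini and Tasin [CT] bounded the change of $K^3$ under a contraction to a point in terms of $b_2(X)$. They also treated blow-downs to smooth curves when the cubic form has non-zero discriminant.
- Cascini and Chen [CC, Theorem 1.2] bounded the change under a flip by a constant depending on $b_2(X)$. Their constant comes from nested inductions on the depth, and no value or growth rate is given.

We determine the best possible constant for flips and show that it bounds their total contribution.

**Theorem 1.** *Let $X$ be a smooth complex projective threefold of Picard number $\rho$, and let $X=X_0\dashrightarrow\cdots\dashrightarrow X_n$ be steps of a $K_X$-MMP.*

*(a) Every flip increases $K^3$. If a flip occurs, then $\rho\ge3$ and*
$$\sum_{\text{flips}}\bigl|K_{X_{i+1}}^3-K_{X_i}^3\bigr|\ \le\ \frac{(\rho-2)^3}{\rho-1}.$$

*(b) If $X_i\to X_{i+1}$ contracts a divisor to a point, then*
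$$0<K_{X_i}^3-K_{X_{i+1}}^3\le \frac{\rho^3}{\rho-1}.$$

*(c) If $X_i\to X_{i+1}$ contracts a divisor to a possibly singular curve $C$, then*
$$K_{X_i}^3-K_{X_{i+1}}^3=2\chi(\mathcal O_C)-2K_{X_{i+1}}\cdot C-\theta,\qquad 0\le\theta\le\frac{\rho-2}{2}.$$

*Equality in (a) is attained by a single flip for every $\rho\ge3$. Equality in (b) is attained for every $\rho\ge2$. In these examples $\rho=b_2(X)$.*

The bounds increase with $\rho$, so (a) and (b) remain true and optimal with $b_2(X)$ in place of $\rho$. We do not settle Kotschick's question. The term $K_{X_{i+1}}\cdot C$ in (c) is not bounded by Betti numbers, as blow-ups of rational curves in $\mathbb P^3$ show.

Theorem 1 follows from inequalities for Reid's basket $\mathcal B(X)$, a collection of points $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$. Put
$$\sigma(X)=\sum_{Q\in\mathcal B(X)}(r_Q-1),\qquad \varphi(s)=\frac{s^3}{s+1}.$$
Since $\varphi(s)/s$ is increasing, $\varphi$ is increasing and superadditive on $[0,\infty)$.

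**Theorem 2.** *For projective terminal threefolds the following hold.*

*(a) If $X\dashrightarrow X^+$ is a flip, then $s=\sigma(X)-\sigma(X^+)\ge1$ and*
$$0<K_{X^+}^3-K_X^3\le\varphi(s).$$

*(b) If $Y\to X$ is a divisorial contraction to a point, then $\sigma(X)\le\sigma(Y)+1$ and*
$$0<K_Y^3-K_X^3\le\frac{(\sigma(Y)+2)^3}{\sigma(Y)+1}.$$

*(c) If $Y\to X$ is a divisorial contraction to a curve $C$, then $\sigma(X)\le\sigma(Y)$ and*
$$K_Y^3-K_X^3=2\chi(\mathcal O_C)-2K_X\cdot C-\theta,\qquad 0\le\theta\le\sigma(Y)/2.$$

The main point is (a), and its proof does not use the Chen–Hacon factorisation. We deform a flip into flips that have a single quotient singularity and a particularly simple anticanonical divisor $S$. We then count the infinitely many crepant divisors of $(X,S)$ on both sides of the flip. This can be seen as a regularised form of Shokurov's difficulty.

Parts (b) and (c) use Kawakita's Riemann–Roch method [Kk]. The inequalities for $\sigma$ parallel those for the depth in [CH].

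We write $a(F,X)$ and $a(F,X,S)$ for discrepancies. "Vanishing" means relative Kawamata–Viehweg vanishing, which we also use for locally projective morphisms of analytic spaces.

## 2. Divisorial contractions

We use the following facts from the classification of terminal singularities [R, §6].

- A point of type $cA/r$ is
$$\{xy=g(z^r,w)\}\subset\mathbb C^4/\tfrac1r(1,-1,b,0),\qquad \gcd(b,r)=1.\tag{1}$$
Its basket consists of $\alpha=\operatorname{ord}g(0,w)$ points of index $r$. This type includes the cyclic quotient points.
- Any other non-Gorenstein point has index $r\in\{2,3,4\}$. For $r=2,3$ all its basket points have index $r$. For $r=4$ one has index $4$ and the rest have index $2$.
- The total basket is constant in small deformations.

A $\mathbb Q$-Cartier Weil divisor $D$ is locally linearly equivalent to a multiple $i_QK_X$ [Km, 5.2]. Let $\beta(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. Set
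$$x_Q(D)=\frac{i_Qb_Q}{r_Q}\in\mathbb Q/\mathbb Z,\qquad N_Q(D)=r_Q\,\beta(x_Q(D)),\qquad N_X(D)=\sum_{Q\in\mathcal B(X)} N_Q(D).$$
Then $N_Q(-D)=N_Q(D)$, and
$$2N_Q(D)\le r_Q-1,\qquad\qquad 3N_Q(D)\le r_Q-1\ \text{ if } r_Q\ge3.\tag{2}$$

Subtract Reid's Riemann–Roch formulas [R, §10] for $K_X+D$ and $D$, and use $K_X\cdot c_2=-24\chi(\mathcal O_X)+\sum(r_Q-1/r_Q)$. This gives
$$K_X\cdot D^2+N_X(D)=2\chi(K_X+D)-2\chi(D)+4\chi(\mathcal O_X).\tag{3}$$
The correction terms to Riemann–Roch on a resolution depend only on the analytic germs of the singularities. Hence (3) also holds on compact Moishezon terminal threefolds.

**Lemma 3.** *Let $f\colon Y\to X$ be a bimeromorphic morphism of compact Moishezon terminal threefolds. If $f$ is small, or is a divisorial contraction to a curve, then $\sigma(X)\le\sigma(Y)$.*

*Proof.* The divisor $T=f^*K_X$ is integral, since it equals $K_Y$ or $K_Y-E$, where $E$ is the exceptional divisor. By vanishing, for every $j\in\mathbb Z$,
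$$Rf_*\mathcal O_Y(jT)=\mathcal O_X(jK_X),\qquad Rf_*\mathcal O_Y(K_Y+jT)=\mathcal O_X((j+1)K_X).$$
Also $K_Y\cdot T^2=K_X^3$. So (3) gives $N_X(jK_X)=N_Y(jT)$ for all $j$.

We invert this relation (compare [F]). The Fourier series $\pi^2\beta(x)=\sum_{l\ge1}(1-\cos2\pi lx)/l^2$ and Möbius inversion give
$$1-\cos2\pi x=\pi^2\sum_{l\ge1}\mu(l)\beta(lx)/l^2.$$
Write $x_P=x_P(K_X)$ for $P\in\mathcal B(X)$, and $x_Q=x_Q(T)$ for $Q\in\mathcal B(Y)$. Then
$$\sum_P r_P(1-\cos2\pi jx_P)=\sum_Q r_Q(1-\cos 2\pi jx_Q)\quad\text{for all } j.$$
By linear independence of characters, for every non-zero $x\in\mathbb Q/\mathbb Z$,
$$\sum_{x_P=\pm x}r_P=\sum_{x_Q=\pm x}r_Q.$$
If $x$ has order $d$, then $r_P=d$ and $r_Q\ge d$ in these sums. Therefore
$$\sum_{x_P=\pm x}(r_P-1)=\Bigl(1-\frac1d\Bigr)\sum_{x_Q=\pm x}r_Q\le\sum_{x_Q=\pm x}(r_Q-1).$$
Summing over the classes $\pm x$ proves the lemma. ∎

Now let $f\colon Y\to X$ be a divisorial contraction, with $K_Y=f^*K_X+aE$, and let $V=f(E)$ be reduced. If $D_Y=f^*D+cE$ is integral and $c>-1$, then $f_*\mathcal O_Y(D_Y)=\mathcal O_X(D)$. Together with vanishing, this gives $Rf_*\mathcal O_Y(K_Y-E)=\omega_X$. Also $Rf_*\mathcal O_Y(-E)=\mathcal I_V$. Applying (3) to $-E$ yields
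$$K_Y\cdot E^2+N_Y(E)=2\chi(\mathcal O_V).\tag{4}$$

**Proof of Theorem 2(c).** Here $a=1$ and $f^*K_X\cdot E^2=-K_X\cdot C$. Thus
$$K_Y^3-K_X^3=-2K_X\cdot C+K_Y\cdot E^2.$$
Take $\theta=N_Y(E)$ and apply (4), (2) and Lemma 3. ∎

**Proof of Theorem 2(b).** Let $P=f(E)$ and $\varepsilon=aE^3>0$. Equation (4) becomes Kawakita's identity $\varepsilon+N_Y(E)=2$. In particular $\varepsilon\le2$.

*The change of $K^3$.* We have $K_Y^3-K_X^3=a^2\varepsilon>0$. Let $J=\{Q:N_Q(E)\ne0\}$, and let $R$ be the least common multiple of the indices in $J$. Then $RE$ is Cartier. Since $Y$ has isolated singularities, $RE^3$ is a positive integer. Hence
$$a\le R\varepsilon,\qquad 0<\varepsilon\le2-\sum_{Q\in J}(1-1/r_Q),$$
and so $|J|\le3$.

If $|J|=3$, the indices are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Then $R\varepsilon\le2$ and $\varepsilon\le\frac12$, so $a^2\varepsilon\le2$.

If $|J|\le2$, call the indices $r_1,r_2$, padding with $1$'s, and put $t=r_1+r_2-1\le\sigma(Y)+1$. Then
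$$a^2\varepsilon\le R^2\varepsilon^3\le\frac{(r_1+r_2)^3}{r_1r_2}\le\frac{(t+1)^3}{t}\le\frac{(\sigma(Y)+2)^3}{\sigma(Y)+1}.$$

*The change of $\sigma$.* Let $\sigma_P,N_P$ denote the sums over the basket of $P$. Let $\sigma_E,N_E$ denote the sums over the baskets of the points of $Y$ on $E$. As $\sigma_P$ and $\sigma_E$ are integers, it suffices to show $\sigma_P<\sigma_E+2$. We may assume that $P$ has index $r\ge2$.

We use two statements from Kawakita's classification [Kk, §1], which incorporates results of Kawamata and Hayakawa.

- If $P$ is of type $cA/r$, then in suitable coordinates (1) the map $f$ is a weighted blow-up with weights $\frac1r(r_1,r_2,a',r)$. Here $r_1+r_2=r\nu$, where the positive integer $\nu$ is the weighted order of $g$.
- If $P$ is not of type $cA/r$ and $r\in\{3,4\}$, then $a=1/r$.

In the $cA/r$ case, the origins of the $x$- and $y$-charts are quotient points of indices $r_1$ and $r_2$. The $w$-chart is
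$$\{xy=g(z^rw^{a'},w)/w^\nu\}/\tfrac1r(1,-1,b,0),$$
and its origin contributes $\alpha-\nu$ basket points of index $r$. Thus
$$\sigma_E\ge r\nu-2+(\alpha-\nu)(r-1)=\sigma_P+\nu-2\ge\sigma_P-1.$$

For the other types we use the following identity. If $D_Y=f^*D+cE$ is integral and $|c|<1$, then
$$N_P(D)=N_E(D_Y)+\varepsilon c^2.\tag{5}$$
To prove it, change signs so that $-1<c\le0$. Vanishing gives $\chi(D_Y)=\chi(D)$ and $\chi(K_Y+D_Y)=\chi(K_X+D)$. Comparing (3) on $X$ and on $Y$ gives (5).

We apply (5) with $D=K_X$, together with (2).

- *Index 2.* Choose $|c|\le\frac12$. Then $\sigma_P=2N_P(K_X)\le\sigma_E+1$.
- *Index 4.* Take $D_Y=K_Y$, so $c=\frac14$. Then $\sigma_P=2N_P(K_X)+\frac32\le\sigma_E+\frac74$.
- *Index 3.* Here $\sigma_P=3N_P(K_X)$. If no basket point on $E$ has index $2$, take $D_Y=K_Y$ to get $\sigma_P\le\sigma_E+\frac23$. Otherwise take $D_Y=K_Y-E$, so $c=-\frac23$. Near $E$ we have $D_Y\sim-2K_Y$, so $N_Q(D_Y)=0$ whenever $r_Q=2$. Hence $\sigma_P\le\sigma_E-1+\frac83$.

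In every case $\sigma_P<\sigma_E+2$. ∎

## 3. Deforming flips

A *flip germ* is a flip $X\xrightarrow{f}W\leftarrow X^+$ of terminal threefolds over an analytic germ $o\in W$. The fibres $C$ and $C^+$ over $o$ may be reducible. We put $s=\sigma(X)-\sigma(X^+)$.

Let $Z$ be normal, with proper bimeromorphic morphisms $\pi\colon Z\to X$ and $\pi^+\colon Z\to X^+$ that are isomorphisms over $W\setminus o$. Put
$$A=\pi^*K_X,\qquad B=(\pi^+)^*K_{X^+},\qquad G=A-B.$$
The divisor $G$ has compact support. A prime divisor $F$ over $o$ has coefficient $a(F,X^+)-a(F,X)>0$ in $G$ [KM2, 3.38]. It satisfies $A^2\cdot F=B^2\cdot F=0$, because its two images have dimension at most one. Define
$$\Delta=-A\cdot B\cdot G=A\cdot G^2.$$
By the projection formula, $\Delta$ is independent of $Z$.

For a flip of compact threefolds, $B^3-A^3=-G\cdot(A^2+AB+B^2)$. So $K_{X^+}^3-K_X^3$ is the sum of the numbers $\Delta$ of its germs.

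Moreover $\Delta>0$. Indeed, let $Z$ be the normalised graph. Then $G\neq0$, and each of its components $F$ is finite over $C\times C^+$. Hence $-A\cdot B\cdot F>0$.

We need the following results of Kollár and Mori.

- **General elephants** [KM1, 1.7]. If $C$ is irreducible, a general $S\in|-K_X|$ and its image in $W$ are normal with Du Val singularities.
- **Flips in families** [KM1, 11.4 and 11.7]. Deformations of the singular points of $X$ extend to a deformation of the germ of $X$ along $C$. For any deformation $\mathcal X$ of this germ over a disc, $f$ extends to a contraction $\mathcal X\to\mathcal W$. Its flip $\mathcal X^+$ exists and commutes with base change.

For small $t\ne0$, the fibre $X_t\dashrightarrow X_t^+$ consists of finitely many flip germs. We call them the *pieces* of the deformation.

**Lemma 4.** *Both $s$ and $\Delta$ equal the sums of the corresponding numbers of the pieces. In particular there is at least one piece.*

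*Proof.* The total baskets of $X_t$ and $X_t^+$ are constant. Points away from the exceptional curves contribute equally to both. This proves the claim for $s$.

Let $\mathcal Z$ be the normalised graph of $\mathcal X\dashrightarrow\mathcal X^+$. It is finite over $\mathcal X\times_{\mathcal W}\mathcal X^+$, so its exceptional locus meets each fibre $\mathcal Z_t$ in dimension at most two. Hence $\mathcal Z_t$ is generically reduced and has no exceptional component. Its normalisation is the normalised graph of $X_t\dashrightarrow X_t^+$.

Define $\mathcal A,\mathcal A^+$ as the pull-backs of $K_{\mathcal X},K_{\mathcal X^+}$ to $\mathcal Z$, and put $\mathcal G=\mathcal A-\mathcal A^+$. The support of $\mathcal G$ is proper over the disc. Therefore $\mathcal A\cdot\mathcal A^+\cdot\mathcal G\cdot\mathcal Z_t$ is independent of $t$. This proves the claim for $\Delta$. The last assertion follows from $\Delta>0$. ∎

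Call a flip germ *simple* if there is $S\in|-K_X|$ meeting $C$ in a single point $P$, such that $X$ is smooth away from $P$ and
$$(P\in S\subset X)\cong(0\in\{z=0\}\subset\mathbb C^3_{x,y,z})/\tfrac1m(b,-b,1),\qquad m\ge2,\quad\gcd(b,m)=1.$$

**Proposition 5.** *A flip germ with irreducible $C$ breaks into simple pieces after at most two successive deformations.*

*Proof.* For any flip germ and any $S\in|-K_X|$, the map $\mathcal O_W\to f_*\mathcal O_S$ is surjective, because $R^1f_*\omega_X=0$. In particular $S\cap C$ is connected.

*Step 1. We arrange that some anticanonical divisor contains no flipping curve.*

Take a general elephant $S$. There is nothing to do unless $C\subset S$. In that case we deform by regluing, a technique going back to [M].

The minimal resolution $\tilde S$ of $S$ is also the minimal resolution of the Du Val germ $f(S)$. It carries a nowhere vanishing holomorphic $2$-form $\omega$. Since $H_2(\tilde S)$ is generated by curves, $\omega$ is exact. Since $H^1(\tilde S,\mathcal O)=0$, we can remove the $(0,1)$-part of a primitive. So $\omega=d\lambda$ with $\lambda$ holomorphic.

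At a general point of $C$, choose coordinates $(u,v,z)$ on $X$ with
$$S=\{z=0\},\qquad C=\{v=z=0\},\qquad\omega=dv\wedge du.$$
In this chart $\lambda=v\,du+dh$ for some holomorphic function $h$.

Cover a thin neighbourhood of $C$ by $U_1=\{|u|<2\delta\}$ and the complement $U_2$ of $\{|u|\le\delta/2\}$. Reglue their products with a disc by
$$(u,v,z,t)\longmapsto(u,\,v+t/u,\,z,\,t).$$
After shrinking around $C$, this gives a deformation $(X_t,S_t)$ of $(X,S)$. The divisor $K_{X_t}+S_t$ is Cartier of degree zero on all contracted curves. It is therefore trivial on each piece, because $R^1f_{t*}\mathcal O_{X_t}=0$.

Suppose that $S_t$ contains an irreducible contracted curve $\Gamma$, where $t\neq0$ is small. Since $\Gamma$ is close to $C$, the map $u\colon\Gamma\cap U_1\to\{|u|<2\delta\}$ is finite and proper. Its degree $d$ is positive, because $U_2$ contains no compact curve.

Pull back $\lambda$ through the two charts. This gives holomorphic forms $\lambda_1,\lambda_2$ on the corresponding parts of the normalisation of $\Gamma$. On the overlap they differ by $t\,du/u$ plus an exact form. The cycle $\{|u|=\delta\}$ bounds in each of the two parts, so both forms integrate to zero over it. Thus $2\pi i\,td=0$, a contradiction.

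*Step 2. We pass to quotient singularities.*

Now let $C$ be possibly reducible, and suppose that $S\in|-K_X|$ contains no component of $C$. Deform $X$ so that $X_t$ has only cyclic quotient singularities. Since $R^1f_*\mathcal O_X(-K_X)=0$, the divisor $S$ extends to the family. It remains finite over $\mathcal W$.

Rename one of the pieces $X$, with its divisor $S$. The set $S\cap C$ is non-empty, finite and connected, so it is a point $P$. As $K_X$ is Cartier away from $S$, the germ $X$ is smooth away from $P$. The point $P$ is singular, because a $K$-negative rational curve in a smooth threefold moves. Let its type be $\frac1m(b,-b,1)$.

The support of $\mathcal O_X(S)/\mathcal O_X$ is finite over $W$, and $R^1f_*\mathcal O_X=0$. Hence global sections generate the stalk of $\mathcal O_X(-K_X)$ at $P$. This stalk is the module of semi-invariants of weight $1$.

So the equation of a general anticanonical divisor contains the monomial $z$, and can be taken as the coordinate $z$. This divisor contains no component of $C$, so by connectedness it meets $C$ only at $P$. ∎

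## 4. Simple flips

**Proposition 6.** *A simple flip germ satisfies $s\ge1$ and $\Delta\le\varphi(s)$.*

*Proof.* Let $S,P,m$ be as in the definition. The surface $S$ maps isomorphically onto $S_W=f(S)$, which is an $A_{m-1}$ singularity. Let $\tilde S\to S_W$ be the minimal resolution, with chain of exceptional curves $\Gamma_1,\dots,\Gamma_{m-1}$.

**Step 1. Crepant divisors of $(X,S)$.** The function $xy$ is regular at $P$, and $S+\{xy=0\}$ is the toric boundary. For a divisor $F$ with centre $P$,
$$a(F,X,S)=a\bigl(F,X,S+\{xy=0\}\bigr)+\operatorname{ord}_F(xy)\ge-1+1=0.$$
Equality holds exactly when $F$ is toric and $\operatorname{ord}_F(xy)=1$. Away from $P$ both $X$ and $S$ are smooth. So $(X,S)$ is canonical.

Let $\mathcal V$ be the set of divisors $F$ with centre $o$ on $W$ and $a(F,X,S)=0$. Their centres on $X$ lie in $S\cap C=\{P\}$. Thus $\mathcal V$ consists of the toric divisors with weights
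$$\bigl(\{jb/m\},\ 1-\{jb/m\},\ j/m\bigr),\qquad j\ge1,\quad m\nmid j.$$
For these, $a(F,X)=\operatorname{ord}_FS=j/m$.

As $\tau\to0^+$ we have $\sum_{j\ge1}e^{-\tau j}=\frac1\tau-\frac12+o(1)$. Therefore
$$\zeta(\tau):=\sum_{F\in\mathcal V}e^{-\tau a(F,X)}=\frac{m-1}{\tau}+o(1).\tag{6}$$
We shall compare this with $\zeta^+(\tau):=\sum_{F\in\mathcal V}e^{-\tau a(F,X^+)}$.

**Step 2. The singularities of $X^+$.** Let $S^+$ be the strict transform of $S$. Since $K_X+S\sim0$, the pairs $(X,S)$ and $(X^+,S^+)$ have the same discrepancies. So $(X^+,S^+)$ is plt, $S^+$ is normal [KM2, 5.51], and $S^+\to S_W$ is crepant. In particular $\tilde S$ dominates $S^+$.

The divisor $S^+$ is negative on every component of $C^+$, so it contains $C^+$. Thus $C^+$ consists of $k\ge1$ of the curves $\Gamma_i$. The others form $k+1$ possibly empty chains, of lengths $p_0-1,\dots,p_k-1$, where $\sum p_l=m$. The non-empty chains contract to the singular points of $S^+$.

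Away from $S^+$, the threefold $X^+$ is Gorenstein. Let $Q\in S^+$ be a point of type $A_{p-1}$, with $p\ge1$, and let $r$ be the index of $X^+$ at $Q$.

On the index-one cover, the preimage $S^\sharp$ of $S^+$ is Cartier. It is normal, because the covering pair is plt. So $S^\sharp\to S^+$ is a connected cyclic cover of degree $r$, étale away from $Q$. It follows that $p=r\alpha$ and $S^\sharp=\{xy=w^\alpha\}$. The group acts with weights $(b',-b',0)$, where $b'$ is prime to $r$.

A semi-invariant equation $z$ of $S^\sharp$ has weight prime to $r$, since $S^+$ has Cartier index $r$. Normalise this weight to be $1$. Lifting $x,y,w$ equivariantly and applying the equivariant Morse lemma in $x,y$, we get
$$X^+=\{xy=g(z^r,w)\}/\tfrac1r(b',-b',1,0),\qquad S^+=\{z=0\},\qquad g(0,w)=w^\alpha.\tag{7}$$
This point contributes $\alpha(r-1)=p-\alpha$ to $\sigma(X^+)$.

Let $\alpha_l$ be the value of $\alpha$ for the $l$-th chain, with $\alpha_l=1$ for an empty chain. Since $\sigma(X)=m-1$, we obtain
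$$s=\sum_{l=0}^k\alpha_l-1\ge1,\qquad m\ge s+1.\tag{8}$$

**Step 3. A lower bound for $\zeta^+$.** We exhibit elements of $\mathcal V$ using $X^+$.

At a general point of a component of $C^+$, both $X^+$ and $S^+$ are smooth. Blow up the component, and then repeatedly blow up the intersection of the newest exceptional divisor with the strict transform of $S^+$. This gives elements of $\mathcal V$ with $a(F,X^+)=1,2,3,\dots$. Each component of $C^+$ therefore contributes $\frac1\tau-\frac12+o(1)$.

Next consider a point (7). For $j\ge1$, let $\nu_j$ be the weighted order of $g$ when $z$ has weight $j/r$ and $w$ has weight $1$. It is an integer, and $\nu_j\ge\min(j,\alpha)$. For each $\xi\in(0,\nu_j)$ with $\xi\equiv jb'/r \pmod{\mathbb Z}$, take the weighted blow-up with weights
$$(\xi,\ \nu_j-\xi,\ j/r,\ 1).$$

This is a primitive lattice vector, since its last coordinate is $1$. The initial form of the equation is $xy-g_{\nu_j}$ with $g_{\nu_j}\ne0$. It is irreducible and reduced, and is not divisible by any coordinate. So we obtain a prime divisor $F$ with centre $Q$, along which the coordinates have the given orders. By adjunction,
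$$a(F,X^+)=(\nu_j+j/r+1)-\nu_j-1=j/r=\operatorname{ord}_FS^+.$$
Thus $F\in\mathcal V$, and distinct pairs $(j,\xi)$ give distinct divisors.

There are $\nu_j$ choices of $\xi$ if $r\nmid j$, and $\nu_j-1$ choices if $r\mid j$. So $Q$ contributes at least
$$\sum_{j\ge1}\min(j,\alpha)e^{-\tau j/r}-\sum_{j\ge1}e^{-\tau j}=\frac{p-1}{\tau}-\frac{\alpha^2-1}{2}+o(1).$$
Adding all contributions, and using $k+\sum(p_l-1)=m-1$, gives
$$\zeta^+(\tau)\ge\frac{m-1}{\tau}-\frac12\Bigl(\sum_{l=0}^k\alpha_l^2-1\Bigr)+o(1).\tag{9}$$

**Step 4. Comparison on a resolution.** Take $Z$ as in Section 3 to be a common log resolution. Let $\sum E_h$ be the preimage of $o$, and let $S_Z$ be the strict transform of $S$. Put $d_h=a(E_h,X,S)\in\mathbb Z_{\ge0}$.

By adjunction, a curve in $S_Z\cap E_h$ has discrepancy $d_h$ over $S_W$. The curves with $d_h=0$ are therefore exactly the strict transforms of $\Gamma_1,\dots,\Gamma_{m-1}$. Let $E_{h(i)}$ be the component containing the $i$-th of them. Let
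$$\gamma_i=a(E_{h(i)},X^+)-a(E_{h(i)},X)$$
be its coefficient in $G$.

For any divisor $F$ over $o$,
$$a(F,X,S)+1=\Bigl(a\bigl(F,Z,S_Z+\textstyle\sum E_h\bigr)+1\Bigr)+\sum_h(d_h+1)\operatorname{ord}_FE_h.$$
The first term on the right is a non-negative integer, and the second is a positive integer. Hence $F\in\mathcal V$ exactly when:

- $F$ is a monomial divisor for the pair $(Z,S_Z+\sum E_h)$;
- its centre lies in only one $E_h$; and
- for this component, $d_h=0$ and $\operatorname{ord}_FE_h=1$.

So $\mathcal V$ consists of finitely many of the $E_h$, together with monomial divisors $F_{i,j}$ for $1\le i\le m-1$ and $j\ge1$. Here $F_{i,j}$ is centred on the strict transform of $\Gamma_i$, and has order $j$ on $S_Z$ and order $1$ on $E_{h(i)}$.

On $\mathcal V$ we have $a(F,X)=\operatorname{ord}_FS$ and $a(F,X^+)=\operatorname{ord}_FS^+$. Thus
$$a(F_{i,j},X)=j+a(E_{h(i)},X),\qquad a(F_{i,j},X^+)=j+a(E_{h(i)},X)+\gamma_i.$$
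Summing the geometric series gives
$$\lim_{\tau\to0^+}\bigl(\zeta(\tau)-\zeta^+(\tau)\bigr)=\sum_{i=1}^{m-1}\gamma_i.$$
Combining this with (6) and (9), we get
$$2\sum_{i=1}^{m-1}\gamma_i\ \le\ \sum_{l=0}^k\alpha_l^2-1\ \le\ s^2.\tag{10}$$
The last inequality holds because the $\alpha_l$ are at least two positive integers with sum $s+1$.

**Step 5. The bound on $\Delta$.** We have $-A\sim_{\mathbb Q}\pi^*S$. Every component $F\ne S_Z$ of $\pi^*S$ maps to $P$, so $G^2\cdot F=B^2\cdot F=0$. Therefore
$$\Delta=A\cdot G^2=-(G|_{S_Z})^2.$$

The exceptional curves of $S_Z\to S_W$ map to $P$, so $G\equiv-B$ on them. The divisor $B|_{S_Z}$ is relatively nef, and it is pulled back from $S^+$, hence from $\tilde S$. It follows that $G|_{S_Z}$ is the pull-back of $\sum\gamma_i\Gamma_i$, and that this divisor is non-positive on each $\Gamma_i$. With $\gamma_0=\gamma_m=0$, this says
$$\gamma_{i-1}-2\gamma_i+\gamma_{i+1}\le0,\qquad\Delta=\|\gamma\|^2:=\sum_{i=0}^{m-1}(\gamma_{i+1}-\gamma_i)^2.$$

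For $0<j<m$, let $T_j$ be the function on $\{0,\dots,m\}$ that vanishes at both ends, equals $1$ at $j$, and is linear on each side of $j$. Its values sum to $m/2$, and
$$\|T_j\|^2=\frac1j+\frac1{m-j}\le\frac m{m-1}.$$
Since $\gamma$ is concave, $\gamma=\sum c_jT_j$ with $c_j\ge0$. Summing the values gives $\sum c_j=\frac2m\sum\gamma_i$. The triangle inequality, (10) and (8) now yield
$$\Delta\le\frac{\bigl(2\sum\gamma_i\bigr)^2}{m(m-1)}\le\frac{s^4}{(s+1)s}=\varphi(s).\qquad∎$$

*Remark.* When $k=1$, the first inequality in (10) corresponds to the condition $\alpha_0^2-\delta\alpha_0\alpha_1+\alpha_1^2>0$ for terminal antiflips in [HTU]. That condition was obtained there, for smoothings of extremal P-resolutions, from Mori's division algorithm.

## 5. Proofs of the main results

**Proof of Theorem 2(a).** By Lemma 4, Propositions 5 and 6, and superadditivity of $\varphi$, every flip germ with irreducible flipping curve satisfies $s\ge1$ and $0<\Delta\le\varphi(s)$.

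Let $X\to W\leftarrow X^+$ be any flip of projective terminal threefolds. We use the standard analytic factorisation [Km, 8.4]. Over $W$, contract and flip one $K$-negative irreducible curve at a time. The process stops, because $\sigma$ drops at each step.

It ends with a compact Moishezon terminal threefold $X'$ whose canonical divisor is nef over $W$. By the relative base point free theorem, $X'$ maps to the relative canonical model $X^+$ by a small crepant morphism. So $K_{X'}^3=K_{X^+}^3$, and $\sigma(X^+)\le\sigma(X')$ by Lemma 3.

Let $s_j\ge1$ be the drops of $\sigma$ in the individual steps. Then $\sum s_j\le\sigma(X)-\sigma(X^+)$, and
$$0<K_{X^+}^3-K_X^3\le\sum_j\varphi(s_j)\le\varphi\bigl(\sigma(X)-\sigma(X^+)\bigr).\qquad∎$$

**Proof of Theorem 1.** Any birational step starts from a variety of Picard number at least two. It is therefore preceded by at most $\rho-2$ divisorial contractions.

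We have $\sigma(X_0)=0$. By Theorem 2, a divisorial contraction raises $\sigma$ by at most one, and a flip lowers it by some $s_i\ge1$. Hence $\sigma(X_i)\le\rho-2$ for $i<n$. Parts (b) and (c) now follow from Theorem 2.

If a flip occurs, then $\sigma\ge0$ after the last flip gives $1\le\sum s_i\le\rho-2$. Therefore $\rho\ge3$ and
$$\sum_{\text{flips}}\bigl(K_{X_{i+1}}^3-K_{X_i}^3\bigr)\le\sum\varphi(s_i)\le\varphi(\rho-2)=\frac{(\rho-2)^3}{\rho-1}.$$
This proves (a).

It remains to give the examples. Put $r=\rho-1$. For $r\ge2$, the Kawamata blow-up of $\frac1r(1,1,-1)$ has weights $\frac1r(1,1,r-1)$. It is smooth except for one point of type $\frac1{r-1}(1,1,-1)$. So $r-1$ successive Kawamata blow-ups resolve the singularity. Each is a toric $K$-negative extremal divisorial contraction.

*Sharpness of (a).* Let $r\ge2$. Let $(\mathbb C^*)^2$ act on $\mathbb C^5$ with weights
$$\begin{pmatrix}r&1&0&-1&-1\\1&1&1&0&0\end{pmatrix}.$$
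Let $V^-$ be the projective toric quotient for the chamber spanned by $(1,1)$ and $(0,1)$. Let $V^+$ be the quotient for the chamber spanned by $(0,1)$ and $(-1,0)$.

Both have Picard number two. The variety $V^+$ is a $\mathbb P^2$-bundle over $\mathbb P^1$. The variety $V^-$ has exactly one singular point, of type $\frac1r(1,1,-1)$. The map $V^-\dashrightarrow V^+$ is the toric flip with weights $(r,1,-1,-1)$.

The exceptional divisor of the normalised graph is $F=\mathbb P(r,1)\times\mathbb P^1$, and
$$F|_F=\mathcal O(-1,-1),\qquad A|_F=\mathcal O(1-r,0),\qquad B|_F=\mathcal O(0,r-1).$$
Hence $G=(r-1)F$ and $\Delta=(r-1)^3/r$.

Resolve $V^-$ as above. The result is a smooth projective toric threefold with $b_2=r+1=\rho$. It has an MMP that passes through this flip, and the flip changes $K^3$ by $(\rho-2)^3/(\rho-1)$.

*Sharpness of (b).* Let $r\ge1$, and blow up a torus-fixed point of $\mathbb P^3$ with weights $(1,1,r)$. Here $a=r+1$ and $E^3=1/r$, so $K^3$ changes by $(r+1)^3/r=\rho^3/(\rho-1)$. The blow-up is smooth except for one point of type $\frac1r(1,1,-1)$. Resolving it as above gives a smooth projective toric threefold with $b_2=\rho$, which has an MMP containing this contraction. ∎

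## References

- [BCT] C. Bisi, P. Cascini, L. Tasin, *Forms and complex manifolds*, arXiv:2511.06484.
- [CC] P. Cascini, H.-K. Chen, *Chern numbers of terminal threefolds*, arXiv:2306.16726.
- [CH] J. A. Chen, C. D. Hacon, *Factoring 3-fold flips and divisorial contractions to curves*, J. Reine Angew. Math. 657 (2011).
- [CT] P. Cascini, L. Tasin, *On the Chern numbers of a smooth threefold*, Trans. Amer. Math. Soc. 370 (2018).
- [CZ] P. Cascini, D.-Q. Zhang, *Effective finite generation for adjoint rings*, Ann. Inst. Fourier 64 (2014).
- [F] A. R. Fletcher, *Inverting Reid's exact plurigenera formula*, Math. Ann. 284 (1989).
- [HTU] P. Hacking, J. Tevelev, G. Urzúa, *Flipping surfaces*, J. Algebraic Geom. 26 (2017); arXiv:1310.1580.
- [Kk] M. Kawakita, *Three-fold divisorial contractions to singularities of higher indices*, Duke Math. J. 130 (2005); arXiv:math/0306065.
- [Km] Y. Kawamata, *Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces*, Ann. of Math. 127 (1988).
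- [KM1] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).
- [KM2] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
- [Ko] D. Kotschick, *Chern numbers and diffeomorphism types of projective varieties*, J. Topol. 1 (2008).
- [M] S. Mori, *Flip theorem and the existence of minimal models for 3-folds*, J. Amer. Math. Soc. 1 (1988).
- [R] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).
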